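\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{algorithm,algorithmic}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\PP}[2]{[#2]_{#1}}
\newcommand{\U}{\mathbin{\mathsf{U}}}
\newcommand{\W}{\mathbin{\mathsf{W}}}
\newcommand{\X}{\mathsf{X}\,}
\newcommand{\AP}{\mathit{AP}}
\newcommand{\cls}{\mathit{cls}}
\newcommand{\Inv}{\mathit{Inv}}
\newcommand{\Step}{\mathit{Step}}
\newcommand{\TT}{\mathbb{T}^\omega}
\newcommand{\pctls}{\mathrm{PCTL}_{\mathit{safe}}}
\newcommand{\pctlf}{\mathrm{PCTL}_{\mathit{flat}}}
\newcommand{\pctlw}{\mathrm{PCTL}_{\mathsf{W}}}
\newcommand{\restate}[2]{\medskip\noindent\textbf{#1.} \emph{#2}}

\begin{document}
\title{Probabilistic Safety and Liveness, Directly}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Katoen, Song and Zhang showed that each property of probabilistic trees is
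the intersection of a safety and a liveness property. This paper derives
their theorem straight from the definitions, without closure axioms. For
flat probabilistic CTL (PCTL), the two parts are obtained by a single
substitution in linear time, which replaces an exponential procedure. We
also give a short proof that their safe fragment of PCTL is sound. The
claimed completeness of that fragment turns out to be false: we exhibit a
safe formula without strict bounds that has no equivalent in it.
\end{abstract}

\section{Introduction}

Safety and liveness go back to Lamport~\cite{Lam}. Alpern and
Schneider~\cite{AS} identified them with closed and dense sets of
executions, and concluded that any property splits into one of each kind.
Schneider~\cite{Sch} reproved this in predicate logic, and Gumm~\cite{Gumm}
in Boolean algebras. Manolios and Trefler treated branching
time~\cite{MT01}, and showed that the closure operator need not distribute
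over unions~\cite{MT03}. On the syntactic side, Chang, Manna and
Pnueli~\cite{CMP} proved that next and weak until suffice for all safety
properties of LTL.

Katoen, Song and Zhang~\cite{KSZ} carried this theory over to Markov chains.
Their main result is the decomposition theorem for probabilistic trees. They
prove it by checking the four axioms of a topological closure, translating
safety and liveness into equations about that closure, and calculating with
those equations. They make the theorem effective for flat PCTL by way of
conjunctive normal form. They also state that a fragment $\pctls$ captures
exactly the safety properties of PCTL without strict bounds. This fragment
has since been used in controller synthesis~\cite{OHB}.

This paper revisits these results using only bad prefixes. Its contributions
are:
\begin{itemize}
\item A direct proof of the decomposition theorem, at full strength and with
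  no auxiliary lemma (Theorem~\ref{thm:dec}).
\item A decomposition of flat formulas that needs neither a normal form nor
  the computation of closures, and runs in linear time
  (Theorem~\ref{thm:flat}).
\item A soundness proof for $\pctls$ with one case for all temporal
  operators (Theorem~\ref{thm:sound}).
\item A counterexample to the completeness of $\pctls$
  (Theorem~\ref{thm:inc}). That claim thus has no proof, simple or
  otherwise.
\end{itemize}
The first and third items shorten known arguments and contain no new idea.
In particular, the two sets in Theorem~\ref{thm:dec} are those of Alpern and
Schneider. Our proof is simpler than the one in~\cite{KSZ}, but we do not
claim that it improves on the most economical classical proofs, such
as~\cite{Sch,MT03}, beyond dispensing with their formal apparatus. The
second and fourth items are, as far as we know, new.

\paragraph{Organisation of the paper.}
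Section~\ref{sec:pre} fixes notation. Section~\ref{sec:sl} proves the
decomposition theorem, and Section~\ref{sec:pctl} deals with PCTL.
Section~\ref{sec:con} lists open questions. The proofs for
Section~\ref{sec:pctl} are in the appendix. No result of~\cite{KSZ} is
assumed; its statements are numbered as in the arXiv version.

\section{Preliminaries}\label{sec:pre}

\subsection{Discrete-Time Markov Chains}

Fix a finite non-empty set $\AP$ of atomic propositions, and call its
subsets \emph{labels}. A \emph{Markov chain} (MC) has countably many states,
one of them initial. Each state carries a label and a probability
distribution over successor states. Paths follow transitions of positive
probability. We write $\Pr_s$ for the usual measure on infinite paths from
$s$. It gives the \emph{cylinder} of a finite path, i.e., the set of its
infinite extensions, the product of the transition probabilities along that
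path.

\subsection{Probabilistic CTL}

State formulas $\Phi$ and path formulas $\varphi$ of PCTL~\cite{HJ} are
given by
\[
\Phi ::= a \mid \neg\Phi \mid \Phi\wedge\Phi \mid \Phi\vee\Phi \mid
\PP{\bowtie q}{\varphi},
\qquad
\varphi ::= \X\Phi \mid \Phi\U\Phi \mid \Phi\W\Phi,
\]
with $a\in\AP$, ${\bowtie}\in\{<,\le,\ge,>\}$ and $q\in[0,1]$. Next, until
and weak until have their usual meaning on paths, and
$s\models\PP{\bowtie q}{\varphi}$ iff $\Pr_s(\varphi)\bowtie q$. We
abbreviate $\Diamond\Phi=\mathit{true}\U\Phi$ and
$\Box\Phi=\Phi\W\mathit{false}$. \emph{Literal formulas} $\alpha,\beta$ are
Boolean combinations of atomic propositions. Negating the path formula gives
\begin{equation}\label{eq:dual}
\begin{aligned}
\PP{\le q}{\X\Phi}&\equiv\PP{\ge 1-q}{\X\neg\Phi},\\
\PP{\le q}{\Phi_1\U\Phi_2}&\equiv
\PP{\ge 1-q}{\neg\Phi_2\W(\neg\Phi_1\wedge\neg\Phi_2)}.
\end{aligned}
\end{equation}
A finite path $s_0\ldots s_k$ \emph{violates} $\X\Phi$ if $k=1$ and $\Phi$
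fails at $s_1$. It \emph{violates} $\Phi_1\W\Phi_2$ if $\Phi_1$ fails at
$s_k$ and $\Phi_2$ fails at each of $s_0,\ldots,s_k$. For both operators, an
infinite path fails the formula exactly when it has a violating prefix.

\section{Safety and Liveness Properties}\label{sec:sl}

\subsection{Probabilistic Trees}

The definitions in this section are those of~\cite{KSZ}.

\begin{definition}[Probabilistic tree]
A \emph{probabilistic tree} (PT) is a rooted tree whose nodes are words over
$\mathbb{N}$, each child extending its parent by one letter. Each node has a
label, and the edges leaving a non-leaf node have positive probabilities
that sum to one. A PT is \emph{total} if it has no leaf, and
\emph{finite-depth} if the depths of its nodes are bounded.
\end{definition}

\begin{definition}[Prefix]
A finite-depth PT $t$ is a \emph{prefix} of a PT $T$, and $T$ an
\emph{extension} of $t$, if every node and edge of $t$ occurs in $T$ with
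the same label or probability.
\end{definition}

Every finite-depth PT has a total extension: attach an infinite branch to
each leaf. The root has depth $0$, and $T|n$ denotes the prefix of $T$
formed by the nodes of depth at most $n$. Since outgoing probabilities sum
to one, an extension of $t$ adds no children to non-leaf nodes of $t$. Hence
the extensions of $T|n$ coincide with $T$ up to depth $n$.

Let $\TT$ be the set of total PTs. A \emph{property} is a set
$P\subseteq\TT$, and $\overline{P}=\TT\setminus P$. An MC unfolds into a
total PT, and a total PT is an MC whose states are its nodes. We identify a
state formula with the set of total PTs whose root satisfies it.

\subsection{Safety and Liveness}

\begin{definition}[Safety and liveness]
A finite-depth PT is \emph{bad} for $P$ if it has no extension in $P$. The
property $P$ is \emph{safe} if every tree in $\overline{P}$ has a prefix
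that is bad for $P$. It is \emph{live} if no finite-depth PT is bad for $P$.
\end{definition}

The definition of safety in~\cite{KSZ} also asks that members of $P$ have no
bad prefix, which is automatic. The \emph{closure} $\cls(P)$ is the set of
total PTs with no prefix that is bad for $P$.

\begin{theorem}[Decomposition]\label{thm:dec}
For every property $P$, the property $S=\cls(P)$ is safe, the property
$L=P\cup\overline{S}$ is live, and $P=S\cap L$.
\end{theorem}
\begin{proof}
Members of $P$ have no bad prefix, so $P\subseteq S$ and $S\cap L=P$. If $t$
is bad for $P$, then all its total extensions lie in $\overline{S}$, so $t$
is bad for $S$. Each tree in $\overline{S}$ has such a prefix, so $S$ is
safe. Each finite-depth PT either extends into $P$, or is bad for $P$ and
then extends into $\overline{S}$. So $L$ is live. \qed
\end{proof}

This is Proposition~1 of~\cite{KSZ}, together with the safety and liveness
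of its two factors. The only fact about trees that we used is the existence
of total extensions.

\section{Safety PCTL}\label{sec:pctl}

\subsection{Flat PCTL}

An \emph{atom} is a formula $\PP{\bowtie q}{\X\alpha}$,
$\PP{\bowtie q}{\alpha\U\beta}$ or $\PP{\bowtie q}{\alpha\W\beta}$ with
${\bowtie}\in\{\le,\ge\}$. The fragment $\pctlf$ consists of the
combinations of atoms by $\wedge$ and $\vee$. An until or weak-until atom is
\emph{degenerate} if every label satisfies $\alpha\wedge\neg\beta$. Such an
atom has the same truth value in all trees.

The argument for liveness in Theorem~\ref{thm:dec} does not need $S$ to be
the closure. If $P\subseteq S$, then $P\cup\overline{S}$ is live as soon as
each finite-depth PT has a total extension on which $P$ and $S$ agree. So we
may apply the familiar exchange of $\U$ and $\W$, used for single atoms
in~\cite[Lemma~4]{KSZ}, to the whole formula at once.

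\begin{algorithm}[ht]
\caption{Decomposing a formula $\Phi\in\pctlf$}\label{alg}
\begin{algorithmic}[1]
\STATE Obtain $\Phi^s$ from $\Phi$ by rewriting the non-degenerate atoms as
follows:\\
$\PP{\ge q}{\alpha\U\beta}\mapsto\PP{\ge q}{\alpha\W\beta}$ \quad and \quad
$\PP{\le q}{\alpha\W\beta}\mapsto\PP{\le q}{\alpha\U\beta}$.
\STATE Return $\Phi^s$ and $\Phi^l=\Phi\vee\neg\Phi^s$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:flat}
The formula $\Phi^s\in\pctlf$ is safe, $\Phi^l$ is live, and
$\Phi\equiv\Phi^s\wedge\Phi^l$.
\end{theorem}

The output has linear size. As $\AP$ is fixed, degeneracy can be tested by
trying all labels, so the running time is linear too. The procedure
in~\cite{KSZ} takes exponential time in the worst case.

\begin{remark}
The correctness proof in~\cite{KSZ} treats each clause of a conjunctive
normal form separately. It then appeals to its Lemma~3(2), which says that a
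non-empty intersection of two live properties is live. This is false. The
formulas
\[
a\vee\PP{\ge1}{\Diamond\PP{\ge1}{\Box a}}
\quad\text{and}\quad
a\vee\PP{\ge1}{\Diamond\PP{\ge1}{\Box\neg a}}
\]
are live, as one sees by attaching a branch of $a$-nodes, respectively
$\neg a$-nodes, to each leaf. Their conjunction is equivalent to $a$, which
is not live.
\end{remark}

\subsection{Safety PCTL with Nesting}

\begin{definition}[Safe fragment~\cite{KSZ}]
$\pctls$ is the least set that contains the literal formulas and obeys two
rules. If it contains $\Phi_1$ and $\Phi_2$, then it contains
$\Phi_1\wedge\Phi_2$, $\Phi_1\vee\Phi_2$, $\PP{\ge q}{\X\Phi_1}$ and
$\PP{\ge q}{\Phi_1\W\Phi_2}$. If it contains $\neg\Phi_1$ and $\neg\Phi_2$,
then it contains $\PP{\le q}{\Phi_1\U\Phi_2}$.
\end{definition}

By~\eqref{eq:dual}, the second rule adds no expressive power.

\begin{theorem}\label{thm:sound}
All formulas of $\pctls$ are safe.
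\end{theorem}

The proof rests on the observation, which underlies the counterexamples of
Han, Katoen and Damman~\cite{HKD}, that finitely many paths suffice to
exceed a probability bound.

Theorem~5 of~\cite{KSZ} asserts the converse: each safe PCTL formula without
strict bounds has an equivalent in $\pctls$. The induction given there omits
the Boolean connectives. However, a conjunction can be safe although one
conjunct is not, and this gap cannot be filled. We show this even for the
larger fragment $\pctlw$ given by
\[
\Psi ::= \alpha \mid \Psi\wedge\Psi \mid \Psi\vee\Psi \mid
\PP{\unrhd q}{\X\Psi} \mid \PP{\unrhd q}{\Psi\W\Psi},
\qquad {\unrhd}\in\{\ge,>\}.
\]

Take four atomic propositions. Use them to give each label a \emph{phase} in
$\mathbb{Z}_3$ and a \emph{colour} in $\{0,1,2,b\}$, so that all twelve
pairs occur. Let the literal formulas $h_i$, $c_j$ and $b$ say that the
phase is $i$, that the colour is $j\in\{0,1,2\}$, and that the colour is
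$b$, respectively. Define
\begin{align*}
\varphi_{i,j} &= (\neg b\wedge\neg h_{i+2})\U
  \big((h_{i+1}\wedge c_j)\vee(h_{i+2}\wedge b)\big),\\
\Step &= \bigvee_{i\in\mathbb{Z}_3}\Big(h_i\wedge\PP{\ge1}{\X h_{i+1}}
  \wedge\bigwedge_{j=0}^{2}\PP{\le 1/3}{\varphi_{i,j}}\Big),\\
\Inv &= \PP{\ge1}{\Step\W b},\\
\Theta &= \Inv\wedge\PP{\ge 1/2}{\Diamond b}.
\end{align*}
Note that $\Inv\in\pctls$. The formula $\Theta$ has no strict bounds, and
they are not hidden behind upper bounds either: after
applying~\eqref{eq:dual}, all its bounds are of the form $\ge q$.

Two devices here come from work on PCTL satisfiability. Cyclic labels
confine an until formula to two steps, as in an example of Bertrand,
Fearnley and Schewe~\cite{BFS}. Constant bounds on two-step events relate
the probabilities at consecutive levels, as in Chodil and
Ku\v{c}era~\cite{CK}.

The effect of $\Inv$ is that the probability of first reaching $b$ at step
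$k\ge1$ at least halves whenever $k$ increases by one. A finite prefix thus
determines the probability of $\Diamond b$ up to a small error.

\begin{lemma}\label{lem:safe}
$\Theta$ is safe.
\end{lemma}

On the other hand, $\Inv$ allows $b$ to be avoided forever with positive
probability. Weak until cannot exclude this behaviour, which leads to:

\begin{theorem}\label{thm:inc}
No formula of $\pctlw$, and hence none of $\pctls$, is equivalent to
$\Theta$.
\end{theorem}

\section{Conclusions}\label{sec:con}

The decomposition theorem for probabilistic trees follows in a few lines
from the notion of a bad prefix. The same reasoning gives a linear-time
decomposition of flat PCTL. The fragment $\pctls$ is sound but, unlike its
counterpart for LTL, not complete.

We leave open whether some natural syntax captures the safety properties of
PCTL. The trees used for Theorem~\ref{thm:inc} come from infinite MCs, which
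the setting of~\cite{KSZ} allows. We have not examined equivalence over
finite MCs only, nor the other fragments proposed there.

\appendix
\section{Proofs}

We begin with Theorem~\ref{thm:sound}, since the next two proofs use it.

\restate{Theorem~\ref{thm:sound}}{All formulas of $\pctls$ are safe.}
\begin{proof}
By~\eqref{eq:dual} we may ignore the rule for $\U$. We show by induction on
$\Phi$: if $\Phi$ fails at a node $v$ of a total PT $T$, then for all large
enough $n$ it fails at $v$ in every total extension of $T|n$. Taking $v$ to
be the root gives the theorem.

For a literal formula, any $n$ from the depth of $v$ onwards works. The
cases $\wedge$ and $\vee$ are immediate from the induction hypothesis.
Suppose that $\PP{\ge q}{\varphi}$ fails at $v$, where $\varphi$ is a next
or weak-until formula. The cylinders of the countably many violating paths
from $v$ then have a union of probability greater than $1-q$. So do finitely
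many of them. That these finitely many paths are violating amounts to
finitely many failures of the arguments of $\varphi$. For large $n$, the
paths lie in $T|n$, and by induction the failures persist in every total
extension of $T|n$. There the same paths are violating and have the same
probabilities, so $\Pr_v(\varphi)<q$. \qed
\end{proof}

\restate{Theorem~\ref{thm:flat}}{The formula $\Phi^s\in\pctlf$ is safe,
$\Phi^l$ is live, and $\Phi\equiv\Phi^s\wedge\Phi^l$.}
\begin{proof}
Each rewriting step weakens an atom. So $\Phi$ implies $\Phi^s$, which gives
the equivalence. Each atom of $\Phi^s$ is constant or, by~\eqref{eq:dual},
equivalent to a formula of $\pctls$. So $\Phi^s$ is safe by
Theorem~\ref{thm:sound}.

Given a finite-depth PT, attach to each leaf an infinite branch on which
every label occurs. Every infinite path from the root of the resulting tree
enters one of these branches. For each non-degenerate atom, it thus meets a
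node where $\alpha\wedge\neg\beta$ fails, and so it satisfies
$\alpha\U\beta$ iff it satisfies $\alpha\W\beta$. Therefore $\Phi$ and
$\Phi^s$ agree on this tree, and $\Phi^l$ holds. \qed
\end{proof}

\restate{Lemma~\ref{lem:safe}}{$\Theta$ is safe.}
\begin{proof}
Call a node \emph{active} if $b$ holds neither at it nor at any of its
ancestors. Every node is reached with positive probability, so $\Inv$ holds
iff all active nodes satisfy $\Step$. Let $r_k(v)$ be the probability, from
$v$, of first seeing $b$ after exactly $k$ steps, and write $r_k$ for its
value at the root.

Let $v$ be active with phase $i$, and suppose that the phase increases by
one along every edge leaving an active node. A path from $v$ then decides
$\varphi_{i,j}$ within two steps. Writing $\gamma_1,\gamma_2$ for the
colours after one and two steps, we have
\begin{equation}\label{eq:two}
\Pr\nolimits_v(\varphi_{i,j})=\Pr\nolimits_v(\gamma_1=j)
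+\Pr\nolimits_v(\gamma_1\notin\{j,b\},\ \gamma_2=b).
\end{equation}
In a model of $\Inv$ this applies to every active $v$. Summing over the
three values of $j$ gives $(1-r_1(v))+2r_2(v)\le1$, that is,
$r_2(v)\le r_1(v)/2$. Multiply by the probability of reaching $v$ and sum
over the active nodes of depth $n$. This yields $r_{n+2}\le r_{n+1}/2$ for
all $n\ge0$. Hence $r_k\le2^{1-k}$ for $k\ge1$, and every model of $\Inv$
satisfies
\begin{equation}\label{eq:tail}
\sum_{k>n}r_k\le 2^{1-n}\qquad\text{for all } n\ge0.
\end{equation}

Now let $T\notin\Theta$. If $T\notin\Inv$, Theorem~\ref{thm:sound} gives a
prefix that is bad for $\Inv$, and so for $\Theta$. Otherwise $\Diamond b$
has some probability $\rho<1/2$ in $T$. Choose $n$ with $\rho+2^{1-n}<1/2$.
A total extension of $T|n$ has the same $r_0,\ldots,r_n$ as $T$. If it
satisfies $\Inv$, then by~\eqref{eq:tail} it reaches $b$ with probability
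less than $1/2$. So $T|n$ is bad for $\Theta$. \qed
\end{proof}

\paragraph{A family of trees.}
Let $\Omega=\{0,1,2\}^\omega\cup\{0,1,2\}^*b^\omega$. For $k\ge1$, let
$\mu_k$ be the distribution on $\Omega$ of $k-1$ independent uniform letters
from $\{0,1,2\}$ followed by $b^\omega$. Let $\mu_\infty$ be the
distribution of infinitely many such letters, and put
$\nu=\sum_{k\ge2}2^{1-k}\mu_k$. For $(p,x)$ in
\[
D=\{(p,x)\mid p>0,\ 0<x\le 1/8,\ p+2x\le1/2\}
\]
define the probability measure
\begin{equation}\label{eq:mix}
M_{p,x}=p\,\mu_1+2x\,\nu+(1-p-2x)\,\mu_\infty.
\end{equation}
Fix one label for each pair of a phase and a colour, and let $\ell$ range
over the nine of these whose colour is not $b$. The tree $T_\ell(p,x)$ has
as nodes the finite prefixes of words in $\Omega$, suitably renamed as words
over $\mathbb{N}$. Its edges carry the conditional probabilities under
$M_{p,x}$, so that $M_{p,x}$ is its path measure. The root has label $\ell$.
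The colour of any other node is its last letter, and the phase increases by
one along each edge. Only the probabilities depend on $(p,x)$. We have
$r_1=p$ and $r_k=2^{2-k}x$ for $k\ge2$, and we need two facts.

\begin{enumerate}
\item[(A)] \emph{The subtree at a non-root node $w$ is either a single
branch independent of $(p,x)$, or $T_{\ell'}(y,y/2)$, where $\ell'$ is the
label of $w$ and $0<y<2x$.}

The first case occurs if $w$ ends in $b$. Otherwise let $n\ge1$ be the
length of $w$, and put $m=1-r_1-\dots-r_n>1/2$ and $y=r_{n+1}/m<2x$. Given
$w$, the first $b$ comes $k$ steps later with probability
$r_{n+k}/m=2^{1-k}y$, and the letters before it are still independent and
uniform. This is the measure $M_{y,y/2}$, and $(y,y/2)\in D$ because
$y<1/4$.

\item[(B)] \emph{If $2x\le p$, then $T_\ell(p,x)\in\Inv$.}

By~\eqref{eq:two}, the probabilities that $\Step$ bounds by $1/3$ are equal
to $(1-p)/3+2x/3$ at the root. By~(A), the same formula gives exactly $1/3$
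at the other active nodes.
\end{enumerate}

\begin{lemma}\label{lem:stable}
For each PCTL formula $\Psi$ there is $\delta\in(0,1/8]$ with the following
property. For every $\ell$ and every non-root node $w$, the truth value of
$\Psi$ at $w$ in $T_\ell(p,x)$ is the same for all $(p,x)\in D$ with
$x<\delta$.
\end{lemma}
\begin{proof}
By~(A), it suffices to find $\delta$ such that, for every $\ell$, the truth
value of $\Psi$ at the root of $T_\ell(y,y/2)$ is the same for all
$y\in(0,2\delta)$. We do so by induction on $\Psi$. Atomic propositions and
Boolean connectives are immediate.

Let $\Psi=\PP{\bowtie q}{\varphi}$, take a $\delta$ that works for the
arguments of $\varphi$, and fix $\ell$. For $y<2\delta$, the truth values of
these arguments in $T_\ell(y,y/2)$ are independent of $y$: at the root by
induction, and at the other nodes by induction and~(A). So the set $E$ of
paths satisfying $\varphi$ is independent of $y$. By~\eqref{eq:mix},
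$M_{y,y/2}(E)$ is affine in $y$. Its comparison with $q$ therefore has a
constant outcome for all sufficiently small $y>0$. Decrease $\delta$
accordingly for each of the nine labels $\ell$. \qed
\end{proof}

\restate{Theorem~\ref{thm:inc}}{No formula of $\pctlw$, and hence none of
$\pctls$, is equivalent to $\Theta$.}
\begin{proof}
Let $\Psi\in\pctlw$. We may assume that the trivial bounds $\ge0$ and $>1$
do not occur in it. Fix $\ell$, take a $\delta$ from Lemma~\ref{lem:stable}
that works for all state subformulas of $\Psi$, and consider only
$(p,x)\in D$ with $x<\delta$.

\smallskip\noindent\emph{Reduction to tests.}
For a subformula $\PP{\unrhd q}{\X\Psi_1}$, let $E\subseteq\Omega$ be the
set of paths satisfying $\X\Psi_1$. The subformula holds at the root iff
$M_{p,x}(E)\unrhd q$. For a subformula $\PP{\unrhd q}{\Psi_1\W\Psi_2}$, let
$E$ be the set of paths that satisfy $\Psi_1\W\Psi_2$ from depth one
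onwards. The subformula holds at the root iff $\Psi_2$ holds there, or
$\Psi_1$ holds there and $M_{p,x}(E)\unrhd q$.

By induction, the truth value of $\Psi$ in $T_\ell(p,x)$ is a combination,
by $\wedge$ and $\vee$, of constants and finitely many \emph{tests}
$M_{p,x}(E)\unrhd q$. By the choice of $\delta$, the sets $E$ do not depend
on $(p,x)$. Moreover, by the existence of violating prefixes, each path
outside $E$ has a finite prefix whose cylinder is disjoint from $E$.

\smallskip\noindent\emph{Two kinds of tests.}
On the line $p=1/2-2x$, equation~\eqref{eq:mix} becomes
\[
M_{p,x}(E)=\tfrac12\big(\mu_1(E)+\mu_\infty(E)\big)
+2x\big(\nu(E)-\mu_1(E)\big).
\]
If $\nu(E)\ne\mu_1(E)$, this equals $q$ for at most one $x$. Fix
$x\in(0,\delta)$ that avoids these finitely many values, and put $p=1/2-2x$.
By continuity, tests of this first kind keep their outcome when $p$ is
decreased slightly.

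If $\nu(E)=\mu_1(E)$, we claim that $\mu_1(E)\le\mu_\infty(E)$. The measure
$\mu_1$ is concentrated on the single path $b^\omega$, so the only case to
consider is $\mu_1(E)=\nu(E)=1$. Then $E$ contains every path ending in
$b^\omega$, since each has positive mass under $\mu_1$ or $\nu$. Every
cylinder contains such a path, so no cylinder is disjoint from $E$. Hence
$E=\Omega$, which proves the claim. For small $\eta>0$ it follows that
\[
M_{p-\eta,x}(E)=M_{p,x}(E)+\eta\big(\mu_\infty(E)-\mu_1(E)\big)
\ge M_{p,x}(E).
\]
So true tests of this second kind also stay true when $p$ is decreased.

\smallskip\noindent\emph{Conclusion.}
For small $\eta>0$ we have shown that $T_\ell(p,x)\in\Psi$ implies
$T_\ell(p-\eta,x)\in\Psi$. The first tree satisfies $\Inv$ by~(B), as
$2x<1/4<p$, and it reaches $b$ with probability $p+2x=1/2$. So it satisfies
$\Theta$. The second tree reaches $b$ with probability $1/2-\eta$, so it
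does not. Thus $\Psi\not\equiv\Theta$. Finally, by~\eqref{eq:dual}, every
formula of $\pctls$ has an equivalent in $\pctlw$. \qed
\end{proof}

\end{document}
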